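# Hopf algebras of dimension 2pq are semisimple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p,q$ be distinct odd primes. We prove that every Hopf algebra of dimension $2pq$ over an algebraically closed field of characteristic zero is semisimple, which completes the classification in these dimensions. We also prove that, in any finite dimension, a semisimple Hopf subalgebra of prime index in a non-semisimple Hopf algebra is its coradical.

## 1. Introduction

All Hopf algebras are finite-dimensional over an algebraically closed field $\Bbbk$ of characteristic zero. Andruskiewitsch asked whether every Hopf algebra of square-free dimension is semisimple [A, Question 6.5].

**Previous results.** Zhu [Z] settled prime dimension. In dimension $pq$, with primes $p<q$, semisimplicity was proved

- by Ng for twin primes [N1] and for $p=2$ [N2];
- by Etingof and Gelaki for $q\le 2p+1$ [EG2];
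- by Ng for $q\le 4p+11$ [N3];
- by Zhen, Liu and Yu for all $p,q$ [ZLY].

With three prime factors, the only dimension previously settled, to my knowledge, is $30$ (Fukuda [F]). Arbitrary square-free dimensions are settled for quasitriangular Hopf algebras, by Natale in odd dimension and by Bao, Yu and Zheng in general; see [BYZ].

**New results.**

**Theorem A.** *Let $p,q$ be distinct odd primes. Every Hopf algebra whose dimension divides $2pq$ is semisimple.*

The new case is dimension $2pq$, with no restriction on $p$ and $q$. It includes $42$, $66$, $70$ and $78$. Semisimple Hopf algebras whose dimension is a product of three distinct primes are classified in [ENO, §9]. Hence every Hopf algebra of dimension $2pq$ is the split abelian extension attached to an exact factorization of a group of order $2pq$.

**Theorem B.** *If $K$ is a semisimple Hopf subalgebra of prime index in a non-semisimple Hopf algebra $H$, then $K$ is the coradical of $H$.*

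Theorem B reduces Theorem A to the study of a maximal Hopf subalgebra of index $2q$. The associated double coset algebra can have two characters modulo $q$, rather than one as in [ZLY], and Galois conjugation might mix them. We exclude this using Theorem C (§4), a Galois symmetry for Hopf-link characters of non-semisimple ribbon Hopf algebras. Products of three odd primes are not settled here.

**Sources of ideas.** Lemma 2.1 and the use of reduction modulo $q$ come from [ZLY]. The two-character situation resembles Wielandt's analysis of permutation groups of degree twice a prime [W]. Obtaining Galois symmetries from rotation operators is an idea from the semisimple theory of Frobenius–Schur indicators [KSZ, NS].

## 2. Preliminaries

Regard $\overline{\mathbb Q}$ as a subfield of both $\Bbbk$ and $\mathbb C$. Given a prime $q$, fix a maximal ideal $\mathfrak q$ above $q$ in the ring of algebraic integers, and let $\mathcal O$ be the localization at $\mathfrak q$. This ring is henselian with residue field $\overline{\mathbb F}_q$, so idempotents lift modulo $\mathfrak q$ in finite $\mathcal O$-algebras.

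Let $H$ have dimension $N$ and antipode $S$. Comodules are finite-dimensional left comodules. Their characters $\chi_X$ span a copy $\mathrm{Gr}(H)\subset H$ of the Grothendieck ring, and $\varepsilon(\chi_X)=\dim X$. For simple $X$, put $d_X=\dim X$ and $D_X=\dim P(X)$, where $P(X)$ is the projective cover. The regular comodule has character
$$R=\sum_X D_X\chi_X,\qquad\text{with }\varepsilon(R)=N\text{ and }xR=Rx=\varepsilon(x)R\text{ for }x\in \mathrm{Gr}(H).$$

We use the following standard facts; see [R] for the first three.

**(H1)** (Nichols–Zoeller.) Relative Hopf modules over a Hopf subalgebra $K\subset H$ are free over $K$. In particular $\dim K$ divides $N$. Also, every sub-bialgebra of $H$ is a Hopf subalgebra.

**(H2)** (Larson–Radford.) Semisimplicity, cosemisimplicity and $S^2=\mathrm{id}$ are equivalent.

**(H3)** (Radford.) Let $\Lambda\in H$ be a left integral and $\lambda\in H^*$ a right integral, with $\lambda(\Lambda)=1$. Define the distinguished group-likes $\alpha,g$ by $\Lambda h=\alpha(h)\Lambda$ and $\xi\lambda=\xi(g)\lambda$. Then
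$$S^4(h)=g\,\alpha^{-1}(h_1)h_2\alpha(h_3)\,g^{-1},\qquad \lambda(ab)=\alpha(b_1)\lambda(S^2(b_2)a),$$
and $\operatorname{Tr}F=\lambda(S(\Lambda_2)F(\Lambda_1))$ for $F\in\operatorname{End}_\Bbbk H$. The last formula gives
$$\operatorname{Tr}\big(h\mapsto \xi(h_1)S^2(h_2)a\big)=\xi(\Lambda)\lambda(a)\qquad(\xi\in H^*,\ a\in H).\tag{1}$$
If $H$ is not semisimple, then $\varepsilon(\Lambda)=0$ and $\lambda$ vanishes on the group $G(H)$ of group-likes. In that case
$$\operatorname{Tr}(S^2|_{Hf})=0\quad\text{for every idempotent }f\text{ with }S^2(f)=f.\tag{2}$$

**(H4)** Projective and injective comodules coincide. The socle of $P(X)$ is a double dual of $X$ tensored with a one-dimensional comodule [N3, Lemma 1.1]. Thus $D_X\ge 2d_X$ unless $X$ is projective.

**(PF)** (Perron–Frobenius.) Suppose a nonnegative matrix has strictly positive left and right eigenvectors with eigenvalue $a>0$. Then, after permuting the basis, it is block diagonal with irreducible blocks. Each block has spectral radius $a$, and $a$ is a simple root of its characteristic polynomial.

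The following four lemmas are known or routine.

**Lemma 2.1** ([ZLY]). *For $x\in\mathrm{Gr}(H)$, the trace of right multiplication by $x$ on $H$ lies in $N\mathbb Z$.*

*Proof.* Let $\tau\in H^*$ be the character of the right regular module. Since $H\otimes H$ is free of rank $N$, the element $\tau/N$ is idempotent. So $\tau(\chi_X)/N$ is the rank of its action on $X$. ∎

**Lemma 2.2** (cf. [N2, BYZ]). *If $H$ is not semisimple and $4\nmid N$, then $H$ or $H^*$ has a group-like of odd prime order.*

*Proof.* Otherwise $G(H)$ and $G(H^*)$ have order at most $2$, so $S^8=\mathrm{id}$. If $t\in G(H)$ has order $2$, then (2) with $f=(1+t)/2$ writes zero as a sum of $N/2$ fourth roots of unity. This is impossible because $N/2$ is odd. The same applies to $H^*$.

Thus both groups are trivial, so $S^4=\mathrm{id}$ and $\lambda S=\lambda$. By (2), the $(-1)$-eigenspace of $S^2$ has dimension $N/2$. The nondegenerate form $(a,b)=\lambda(aS(b))$ satisfies $(b,a)=(S^2a,b)$. It is therefore nondegenerate and alternating on that eigenspace. Hence $4\mid N$, a contradiction. ∎

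**Lemma 2.3.** *If the coradical of $H$ is a proper Hopf subalgebra $K$ isomorphic to $\Bbbk G$ or $\Bbbk^G$, then $N$ is not square-free.*

*Proof.* We have $\operatorname{gr}H=Q\#K$, where $Q$ is a connected graded Hopf algebra in Yetter–Drinfeld modules over $K$ and $Q(1)\neq0$. These braided categories for $\Bbbk G$ and $\Bbbk^G$ are equivalent, so we may assume $K=\Bbbk G$.

Choose $0\ne x\in Q(1)$, homogeneous of degree $\gamma\in G$, with $\gamma\cdot x=\zeta x$. In characteristic zero, a primitive element with trivial self-braiding in a finite-dimensional braided Hopf algebra is zero. Thus $\zeta$ has order $m>1$, and $x^m=0\neq x^{m-1}$. The Hopf subalgebra generated by $\gamma$ and $x$ has dimension $m\operatorname{ord}(\gamma)$, which is divisible by $m^2$. ∎

**Lemma 2.4.** *Let $K$ be a semisimple maximal Hopf subalgebra of a non-semisimple $H$. If all composition factors of $P(\Bbbk)$ are $K$-comodules, then $K$ is the coradical of $H$.*

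*Proof.* Consider the comodules all of whose composition factors are $K$-comodules. Their coefficients span a sub-bialgebra with coradical $K$. It is larger than $K$, because $P(\Bbbk)$ is not semisimple. So it equals $H$. ∎

## 3. Double cosets and the proof of Theorem B

Let $K\subset H$ be a semisimple Hopf subalgebra of index $n$, and let $e=\chi_K/\dim K$ be its normalized integral. By (H1), $\dim He=n$.

The idempotent operator $x\mapsto exe$ on $\mathrm{Gr}(H)_{\mathbb Q}$ has a nonnegative matrix, fixes $R$ and preserves $\varepsilon$. By (PF) it is block diagonal with blocks of rank one. The blocks partition the simple comodules into *double cosets*, and the partial sums of $R$ over the double cosets form a basis of $e\,\mathrm{Gr}(H)_{\mathbb Q}\,e$.

The automorphism $S^2$ permutes the double cosets. Let $I_0,\dots,I_r$ be the unions of its orbits, where $I_0$ is the set of simple $K$-comodules. The algebra
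$$B=\{x\in e\,\mathrm{Gr}(H)_{\mathbb Q}\,e: S^2x=x\}$$
has unit $e$ and basis $R_i=\sum_{X\in I_i}D_X\chi_X$, with nonnegative structure constants. Because of the eigenvectors $R$ and $\varepsilon$, (PF) applies to right multiplication by any nonzero nonnegative combination $x$ of the $R_i$, with $a=\varepsilon(x)$.

All $B$-modules below are right modules. In particular, $B$ is a submodule of $He$.

Fix a prime $q\mid n$. Call $b_0=e,b_1,\dots,b_r$ an *admissible basis* of $B$ if

- each $b_i$ is a positive rational multiple of $R_i$ and is integral over $\mathbb Z$;
- the $\mathbb Z_{(q)}$-algebra $\mathfrak B$ generated by the $b_i$ satisfies $(\dim K)\mathfrak B\subset \mathrm{Gr}(H)\otimes\mathbb Z_{(q)}$.

Its *weights* $w_i>0$ are defined by $R=(\dim K)\sum_i w_ib_i$. Thus
$$\sum_{i=0}^r w_i\,\varepsilon(b_i)=n.\tag{3}$$
Since $\mathfrak B$ is an order in $B$, each $B\otimes\Bbbk$-module has a semisimplified reduction modulo $\mathfrak q$. Write $\bar\varepsilon$ for the reduction of the one-dimensional module $\varepsilon$.

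**Lemma 3.1.** *Fix an admissible basis.*

*(a) Every composition multiplicity in the reduction of $He$ is divisible by $q$, and $\bar\varepsilon$ occurs.*

*(b) Let $V$ be a $B\otimes\overline{\mathbb Q}$-module of dimension $v$ whose character is rational on $B$. Suppose $VR=0$ and the reduction of $V$ involves only $\bar\varepsilon$. Then the numbers $u_i=(v\,\varepsilon(b_i)-\operatorname{Tr}_Vb_i)/q$ are integers, and*
$$\sum_{i=1}^r w_iu_i=\frac{vn}{q}.$$

*Proof.* (a) An element of $\mathfrak B$ has the same trace on $He$ as on $H$. By Lemma 2.1 this trace lies in $n\mathbb Z_{(q)}$. So the character of the reduction is zero. Irreducible characters over $\overline{\mathbb F}_q$ are linearly independent, which gives the divisibility. The element $R\in He$ spans a copy of $\varepsilon$.

(b) Both $v\,\varepsilon(b_i)$ and $\operatorname{Tr}_Vb_i$ are rational algebraic integers, and they are congruent modulo $\mathfrak q$. Now use (3), $\operatorname{Tr}_VR=0$ and $u_0=0$. ∎

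**Lemma 3.2.** *The elements $b_i=(\dim K)^{-1}\sum_{X\in I_i}d_X\chi_X$ form an admissible basis. Its weights are $w_i=D_X/d_X$ for any $X\in I_i$.*

*Proof.* We first show that the coradical is a $K$-bimodule, by an argument due to Linchenko. The algebra $H^*$ is a $K$-module algebra via $(k\cdot a)(h)=a(hk)$. Since $S^2=\mathrm{id}$ on $K$, the regular trace of $H^*$ satisfies $\operatorname{tr}(k\cdot a)=\varepsilon(k)\operatorname{tr}(a)$. Hence $\operatorname{tr}((k\cdot a)a')=\operatorname{tr}(a\,(Sk\cdot a'))$. The kernel of the trace form, which is the Jacobson radical, is therefore $K$-stable. So the coradical is stable under right multiplication by $K$. Applying $S$ gives stability under left multiplication.

It follows that the sum $C_i$ of the simple subcoalgebras belonging to $I_i$ is a $K$-bimodule. Its character is $(\dim K)b_i$.

Let $M$ be a relative Hopf module, with left $H$-coaction and right $K$-action. The map $m\otimes k\mapsto mk_1\otimes k_2$ identifies the comodule $M\otimes K$ with $M^{\oplus\dim K}$, so $\chi_Me=\chi_M$. Thus $b_ie=b_i$, and similarly $eb_i=b_i$. Therefore $b_i\in B$, so it is a multiple of $R_i$. This gives the weights.

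Next, $K$ acts on $M\otimes C_i$ by left comodule endomorphisms:
$$k\cdot(m\otimes c)=mS(k_1)\otimes k_2c .$$
This action and the right coaction on $C_i$ make $\operatorname{Hom}^H(P(X),M\otimes C_i)$ a relative Hopf module, so it is $K$-free. The quotient of $M\otimes C_i$ by the action of the augmentation ideal of $K$ is $M\otimes_KC_i$. Comparing multiplicities of each simple $X$, we get
$$\chi_{M\otimes_KC_i}=\chi_M\chi_{C_i}/\dim K=\chi_Mb_i.$$
Now $M\otimes_KC_i$ is again a relative Hopf module. Starting from $M=K$, we obtain $(\dim K)\,b_{i_1}\cdots b_{i_j}\in\mathrm{Gr}(H)$ for every product. This proves both admissibility conditions. ∎

**Proof of Theorem B.** Here $n=q$. Use the basis of Lemma 3.2. By Lemma 3.1(a), the reduction of $He$ involves only $\bar\varepsilon$. So Lemma 3.1(b) applies to $V=(B/\mathbb QR)\otimes\overline{\mathbb Q}$, which has dimension $r$. It gives
$$\sum_{i=1}^r w_iu_i=r,\qquad qu_i=(r+1)\varepsilon(b_i)-\operatorname{Tr}_Bb_i.$$
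Each diagonal entry of the matrix of $b_i$ on $B$ is at most $\varepsilon(b_i)$. For $i\geq1$ the entry at $b_0$ is zero, so $u_i\ge1$. Since also $w_i\ge1$, we get $w_i=1$ for all $i\ge1$.

Thus every simple comodule outside $I_0$ is projective and injective, and cannot occur in $P(\Bbbk)$. By (H1), $K$ is maximal, and Lemma 2.4 finishes the proof. ∎

## 4. Galois symmetry of Hopf-link characters

Let $\mathcal B$ be the category of finite-dimensional modules over a unimodular ribbon Hopf algebra $D$, with braiding $c$ and twist $\theta$. Write $\operatorname{ptr}$ for the right partial quantum trace. For $X\in\mathcal B$, the maps
$$\Phi_X|_U=\operatorname{ptr}_X(c_{X,U}\,c_{U,X})\in\operatorname{End}(U)$$
form a natural endomorphism of the identity functor. The assignment $X\mapsto\Phi_X$ defines a ring homomorphism on the commutative ring $\mathrm{Gr}(\mathcal B)$. On a simple object $Y$, the map $\Phi_X$ is a scalar $\varphi_Y(X)$. So $\varphi_Y$ is a character of $\mathrm{Gr}(\mathcal B)$, and its values are algebraic integers.

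Besides the isotopy invariance of ribbon diagrams [RT], we use two known results.

**(R1)** There is $\nu\geq1$ such that $\theta^\nu$ is unipotent on every object [E, Theorem 4.1].

**(R2)** There is a modified trace [BBG, Theorem 1]. It consists of linear maps $\mathsf t_P:\operatorname{End}(P)\to\Bbbk$, for projective $P$, which are cyclic and satisfy $\mathsf t_{P\otimes X}=\mathsf t_P\circ\operatorname{ptr}_X$. Moreover, $\mathsf d(Y):=\mathsf t_Y(\mathrm{id})$ is nonzero for simple projective $Y$.

Fix a prime $q$. Call a character $\varphi$ of $\mathrm{Gr}(\mathcal B)$ *principal* if $\varphi(X)\equiv\dim X\pmod{\mathfrak q}$ for all $X$. Here $\dim$ is the vector space dimension.

**Theorem C.** *Suppose there is a simple $Y_0$ with $\varphi_{Y_0}=\dim$ and $q\nmid\dim Y_0$. Let $Y$ be a simple object with $\varphi_Y$ principal. Then $Y$ is projective, $\varphi_Y$ takes values in a cyclotomic field, and every Galois conjugate of $\varphi_Y$ is principal.*

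*Proof.* **Step 1: projectivity.** For projective $P$, the map $\Phi_P|_Y$ factors through the projective object $Y\otimes P\otimes P^*$. So a simple object is projective whenever its character is nonzero on some projective. This applies to $Y_0$. It then applies to $Y$, because $\varphi_Y(Y_0)\equiv\dim Y_0\not\equiv0$.

Computing the modified trace of the double braiding of $Y$ and $Y_0$ in two ways gives
$$\mathsf d(Y)\,\varphi_Y(Y_0)=\mathsf d(Y_0)\dim Y.\tag{4}$$

**Step 2: rotations.** Fix $X\in\mathcal B$. For $m\ge1$, define an automorphism of $U\otimes X^{\otimes m}$ by
$$\rho_m(U)=(c_{X,U}\otimes\mathrm{id})\circ c_{U\otimes X^{\otimes(m-1)},X}\circ(\mathrm{id}\otimes\theta_X).$$
This is the ribbon braid that rotates $m$ strands coloured $X$ through the angle $2\pi/m$ about an untwisted strand coloured $U$. It satisfies
$$\rho_m(U)^m=\theta_{U\otimes X^{\otimes m}}\circ(\theta_U^{-1}\otimes\mathrm{id}).$$
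The two factors commute, so $\rho_m(U)^{m\nu}$ is unipotent.

For an endomorphism $h$ of an object $V$, with generalized eigenspaces $V_\mu$, put $[V,h]=\sum_\mu\mu[V_\mu]$. Then
$$\operatorname{ptr}_V\big((\mathrm{id}\otimes h)\,c_{V,Y}\,c_{Y,V}\big)=\varphi_Y([V,h])\,\mathrm{id}_Y.\tag{5}$$
Indeed, the matrix entries on the left have the form $\operatorname{Tr}_V(ha)$ with $a\in D$, and the nilpotent part of $h$ contributes zero to these.

For $j\geq1$ prime to $\nu$ and simple $Z$, put
$$\Psi_j[Z]=[\,Z\otimes X^{\otimes j},\ \rho_j(Z)^\nu\,],$$
and extend linearly. The eigenvalues involved are $j$-th roots of unity. Hence $\Psi_j$ preserves $\mathrm{Gr}(\mathcal B)\otimes\mathcal O$, and $\Psi_1$ is multiplication by $[X]$.

**Step 3: a reciprocity formula.** We claim that for all $z\in\mathrm{Gr}(\mathcal B)\otimes\overline{\mathbb Q}$,
$$\mathsf t_{Y\otimes X^{\otimes\nu}}\big(\Phi_z\circ\rho_\nu(Y)^j\big)=\mathsf d(Y)\,\varphi_Y(\Psi_jz).\tag{6}$$
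By linearity we may take $z=[Z]$ with $Z$ simple. In $S^3\subset\mathbb C^2$, consider the link with components
$$(e^{it},0),\qquad(0,e^{it}),\qquad\tfrac1{\sqrt2}(e^{i\nu t},e^{ijt}).$$
Colour them $Y$, $Z$, $X$ and give them framings $0$, $0$, $\nu j$, respectively.

With the $Z$-component as braid axis, the other two components form the closure of $\rho_\nu(Y)^j$. With the $Y$-component as axis, the other two form the closure of $\rho_j(Z)^\nu$. The handedness is the same in both descriptions, since interchanging the two coordinates preserves the orientation of $S^3$.

Cutting the $Y$-component thus gives two presentations of the same $(1,1)$-tangle. The first evaluates to $\operatorname{ptr}_{X^{\otimes\nu}}(\Phi_Z\circ\rho_\nu(Y)^j)$. The second evaluates to $\varphi_Y(\Psi_j[Z])\,\mathrm{id}_Y$, by (5). Applying $\mathsf t_Y$ proves (6).

**Step 4: the Galois action.** Let $\varphi$ be any principal character, and let $f_\varphi$ be the corresponding primitive idempotent of $\mathrm{Gr}(\mathcal B)\otimes\overline{\mathbb Q}$. The operator $\Phi_{f_\varphi}$ projects $Y\otimes X^{\otimes\nu}$ onto a summand whose composition factors $Y'$ satisfy $\varphi_{Y'}=\varphi$. Let $a_j(\varphi)$ be the ordinary trace of $\rho_\nu(Y)^j$ on this summand.

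By Step 1, the summand is a direct sum of simple projectives. By (4), the modified trace on it is $\mathsf d(Y_0)/\varphi(Y_0)$ times the ordinary trace. So (4) and (6) give
$$\varphi_Y(\Psi_jf_\varphi)=\frac{\varphi_Y(Y_0)}{\varphi(Y_0)}\cdot\frac{a_j(\varphi)}{\dim Y}.\tag{7}$$
Taking $j=1$, we find
$$a_1(\varphi_Y)=\varphi_Y(X)\dim Y,\qquad a_1(\varphi)=0\quad\text{for }\varphi\ne\varphi_Y.$$
The eigenvalues of $\rho_\nu(Y)$ are $\nu^2$-th roots of unity. Hence $\varphi_Y(X)$ lies in the field these roots generate.

Let $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, and choose $j\ge1$ such that $\sigma$ raises $\nu^2$-th roots of unity to the $j$-th power. Then $a_j(\varphi)=\sigma(a_1(\varphi))$. Let $f$ be the sum of the $f_\varphi$ over all principal $\varphi$. Summing (7) gives
$$\varphi_Y(\Psi_jf)=\sigma(\varphi_Y(X)).$$
The same identity holds for $Y_0$, with the same element $\Psi_jf$.

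The idempotent $f$ is the lift of the primitive idempotent belonging to $\dim$ modulo $\mathfrak q$. So $f$, and hence $\Psi_jf$, lies in $\mathrm{Gr}(\mathcal B)\otimes\mathcal O$. Therefore
$$\sigma(\varphi_Y(X))=\varphi_Y(\Psi_jf)\equiv\varphi_{Y_0}(\Psi_jf)=\sigma(\dim X)=\dim X\pmod{\mathfrak q}.\qquad∎$$

## 5. A ribbon category attached to $H$

Assume the distinguished group-like $g\in H$ has odd order. Let $\ell\in\langle g\rangle$ be its square root, and put $T(h)=\ell^{-1}S^2(h)\ell$. Let $\mathcal C\subset H$ be the algebra of cocommutative elements fixed by $T$.

**Proposition 5.1.** *There are a category $\mathcal B$ as in §4 and an exact tensor functor $F$ from $\mathcal B$ to $H$-comodules, preserving dimensions and projectivity, such that:*

*(a) $\chi_{FX}$ lies in the centre of $\mathcal C$ for every $X\in\mathcal B$;*

*(b) for every idempotent $f\in\mathcal C$, the space $Hf$ carries the structure of an object of $\mathcal B$ on which $\Phi_X$ is right multiplication by $\chi_{FX}$.*

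*Proof.* We use the following theorem of Kauffman and Radford [KR]. Let $L$ be a Hopf algebra with distinguished group-likes $g_L,\alpha_L$. Suppose that $l\in G(L)$ and $\beta\in G(L^*)$ satisfy
$$l^2=g_L,\qquad\beta^2=\alpha_L,\qquad S^2(h)=l\,\beta^{-1}(h_1)h_2\beta(h_3)\,l^{-1}.\tag{8}$$
Then the category of left-left Yetter–Drinfeld modules over $L$ is ribbon. Its braiding is $x\otimes y\mapsto x_{-1}y\otimes x_0$, and its pivotal operator is $x\mapsto\beta^{-1}(x_{-1})\,l\,x_0$. It is the module category of a Drinfeld double, and doubles are unimodular [R].

**Construction of $L$.** Let $\omega$ be the transpose of $T$. It is a Hopf automorphism of $H^*$ fixing $\alpha$, and (H3) gives $\omega^2(a)=\alpha^{-1}a\alpha$. We may therefore define a Hopf algebra
$$L^*=H^*\oplus H^*\beta,\qquad \Delta\beta=\beta\otimes\beta,\quad\beta^2=\alpha,\quad\beta^{-1}a\beta=\omega(a).$$
Extending $\Lambda$ by zero on $H^*\beta$ gives a left integral of $L$, so $\alpha_L=\alpha$.

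The element $\lambda(1+\beta)$ is a right integral of $L^*$. By (H3), $\lambda\circ T=\alpha(\ell)^{-1}\lambda$. It follows that $g_L$ restricts to $g$ on $H^*$ and that $g_L(\beta)=\alpha(\ell)$. So $g_L$ has odd order, and its square root $l\in\langle g_L\rangle$ restricts to $\ell$.

The last identity in (8) holds because the transposes of its two sides are algebra maps that agree on $H^*$ and fix $\beta$.

Let $\mathcal B$ be the resulting ribbon category. Let $F$ take the underlying comodule and corestrict it along $L\to H$. This is restriction to a Hopf subalgebra of the double, so it preserves projectivity by (H1).

**A regular object.** Let $M=L$, with the left regular action and the coaction
$$\delta(a)=a_1l^{-1}S(a_3)\otimes a_2.$$
This is a Yetter–Drinfeld module. Let $\kappa(a)=\beta^{-1}(a_1)a_2$, which is an algebra automorphism of $L$.

By (8), $\kappa(a)l^{-1}=l^{-1}S^2(a_1)\beta^{-1}(a_2)$. For cocommutative $x\in L$ this gives
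$$\delta(\kappa x)=l^{-1}S^2(x_1)S(x_3)\otimes\kappa(x_2)=l^{-1}S^2(x_2)S(x_1)\otimes\kappa(x_3)=l^{-1}\otimes\kappa x.$$
So right multiplication by $\kappa x$ is an endomorphism of $M$ in $\mathcal B$.

The double braiding on $M\otimes X$ sends $1\otimes y$ to $(l^{-1}y)_{-1}\otimes(l^{-1}y)_0$. Taking the partial trace with the pivotal operator gives $\Phi_X(1)=\kappa(\chi_X)$. Since $\Phi_X$ is $L$-linear, it is right multiplication by $\kappa(\chi_X)$.

Transport this structure along $\kappa^{-1}$. Then $L$ is an object of $\mathcal B$ on which $\Phi_X$ is right multiplication by $\chi_X$, and right multiplication by any cocommutative element is an endomorphism. By naturality of $\Phi_X$, the element $\chi_X$ commutes with all cocommutative elements.

**Return to $H$.** The decomposition $L^*=H^*\oplus H^*\beta$ is one of coalgebras, so $H$ is a direct factor of the algebra $L$. An $\omega$-invariant trace on $H^*$, extended by zero, is a trace on $L^*$. Hence the elements of $\mathcal C$ are cocommutative in $L$.

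The component of $\chi_X$ in $H$ is $\chi_{FX}$. It is $T$-invariant because $\omega$ is inner in $L^*$. This proves (a). For (b), take the direct summand $Lf=Hf$ of the object $L$. ∎

## 6. Proof of Theorem A

Suppose $H$ is not semisimple and $N$ divides $2pq$. By Lemma 2.2, after possibly dualizing and interchanging $p$ and $q$, there is a subgroup $\Gamma\subset G(H)$ of order $p$. Put $K=\Bbbk\Gamma$.

By Theorem B and Lemma 2.3, a Hopf algebra of square-free dimension containing $K$ with prime index is semisimple. Thus $N=2pq$, and $K$ has index $n=2q$.

### 6.1. Maximality

Suppose $K\subsetneq K'\subsetneq H$ is an intermediate Hopf subalgebra. By the preceding observation, $K'$ is semisimple. Its dimension is a product of two distinct primes, so it is a group algebra or the dual of one [EG1]. It has prime index in $H$, which contradicts Theorem B and Lemma 2.3.

Thus $K$ is maximal and $G(H)=\Gamma$. By Lemmas 2.3 and 2.4,
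$$P(\Bbbk)\text{ has a composition factor }X_*\text{ of dimension greater than }1.\tag{9}$$
In the notation of §3, this gives $r\ge1$. The double cosets are the $\Gamma\times\Gamma$-orbits of simple comodules, and $d_X,D_X$ are constant on each $I_i$.

### 6.2. An admissible basis with large weights

Call a simple comodule *fixed* if it is stable under tensoring with $\Gamma$ on both sides.

A simple comodule stable on one side has dimension divisible by $p$, because its coefficient coalgebra is $K$-free. So every one-sided $\Gamma$-orbit has total dimension divisible by $p$. If $X$ is fixed, the character of $P(X)$ is a sum of such orbit sums. Hence $p$ divides both $d_X$ and $D_X$.

The next lemma adapts trace arguments of [EG2, N3].

**Lemma 6.1.** *No fixed simple comodule of dimension $p$ is projective.*

*Proof.* Suppose $X$ is one, with coefficient coalgebra $C$. By (H4), $S^2(C)=C$, and $C$ is a direct summand of the coalgebra $H$. Let $\gamma$ generate $\Gamma$. On $C^*\cong M_p(\Bbbk)$, right multiplication by $\gamma$ and the map $S^2$ induce conjugation by matrices $u$ and $v$, respectively. Normalize $u$ so that $u^p=1$.

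Conjugation by a matrix $a$ has trace $\operatorname{Tr}(a)\operatorname{Tr}(a^{-1})$. If the conjugation has finite order, this vanishes only when $\operatorname{Tr}(a)=0$.

Since $C$ is $K$-free, we get $\operatorname{Tr}(u^j)=0$ for $0<j<p$. So $u$ has $p$ distinct eigenvalues. Now apply (1) with $a=\gamma^j$, taking $\xi=\varepsilon$ on $C$ and $\xi=0$ on the complementary subcoalgebra. Since $\lambda(\gamma^j)=0$, we get $\operatorname{Tr}(vu^j)=0$ for all $j$.

The two conjugations commute, so $vu=\zeta uv$ with $\zeta^p=1$. If $\zeta=1$, then $v$ is diagonal in an eigenbasis of $u$, and the trace equations force $v=0$. Hence $\zeta\ne1$. Then $v$ permutes the eigenlines of $u$ cyclically, so $v^p$ is scalar.

Thus $S^{2p}$ is the identity on $C$ and on $K$. These generate $H$ by maximality, so $S^{2p}=\mathrm{id}$. Now (2) with $f=e$ writes zero as a sum of $2q$ roots of unity of order dividing $p$. This forces $p\mid 2q$, a contradiction. ∎

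Define $b_i$ as follows; the resulting weights are shown alongside, with $X\in I_i$:
$$b_i=\sum_{X\in I_i}\chi_X,\quad w_i=D_X/p\qquad\text{if the members of $I_i$ are fixed},$$
$$b_i=\frac1p\sum_{X\in I_i}\chi_X,\quad w_i=D_X\qquad\text{otherwise}.$$
In the second case $\Gamma$ acts freely on $I_i$ from at least one side. So $b_i=ye$ or $b_i=ey$ for some $y\in\mathrm{Gr}(H)$. Then $b_i^j=y^je$ or $ey^j$, so $b_i$ is integral over $\mathbb Z$. Since $p\ne q$, the basis is admissible, and $\mathfrak B=B\cap(\mathrm{Gr}(H)\otimes\mathbb Z_{(q)})$.

All $w_i$ are integers. We claim that
$$w_i\ge2\text{ for all }i\ge1,\text{ with strict inequality for at least one }i.\tag{10}$$
For classes that are not fixed, $w_i\ge d_X\ge2$. For fixed classes, use $p\mid d_X$, (H4) and Lemma 6.1.

For strictness, take $X_*$ from (9). The image of a nonzero map $P(X_*)\to P(\Bbbk)$ contains the one-dimensional socle of $P(\Bbbk)$. So $P(X_*)$ has a one-dimensional factor in addition to its head and socle. Hence $D_{X_*}>2d_{X_*}$, and the corresponding weight exceeds $2$.

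### 6.3. Two characters modulo $q$

Below, $E$ ranges over the simple $B\otimes\overline{\mathbb Q}$-modules. The central idempotent $R/N$ acts as zero on every $E\ne\varepsilon$.

**Lemma 6.2.** *Let $x=\sum x_ib_i\in B$ with all $x_i\geq0$, and with $x_i>0$ for some $i\ge1$. Every eigenvalue $\mu$ of $x$ on a simple module $E\ne\varepsilon$ satisfies $|\mu|\le\varepsilon(x)$ and $\mu\ne\varepsilon(x)$.*

*Proof.* By maximality, $K$ and the coefficient coalgebras of the members of $I_i$ generate $H$. So every basis element of $B$ occurs in some $b_0x^j$. By (PF), the matrix of $x$ on $B$ is irreducible, and its spectral radius $\varepsilon(x)$ is a simple eigenvalue. That eigenvalue is accounted for by the module $\varepsilon$. ∎

**Lemma 6.3.** *Every $E\neq\varepsilon$ has a Galois conjugate whose reduction has a factor other than $\bar\varepsilon$.*

*Proof.* Otherwise Lemma 3.1(b) applies to the direct sum $V$ of the distinct conjugates of $E$. Its dimension satisfies $v\le\dim B-1=r$. Lemma 6.2 gives $u_i\ge1$ for $i\ge1$. By (10),
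$$2r<\sum_{i=1}^rw_iu_i=2v\le2r,$$
a contradiction. ∎

**Lemma 6.4.** *There is a simple module $E_1\ne\varepsilon$ whose reduction contains $\bar\varepsilon$.*

*Proof.* Lift a primitive idempotent belonging to $\bar\varepsilon$ to $f\in\mathfrak B\otimes\mathcal O$. If the lemma fails, $f$ acts as zero on every $E\ne\varepsilon$. The idempotent $f(e-R/N)$ then kills all simple modules, so it is zero. Thus $f=R/N$.

It follows that $q$ divides every $D_X$, and hence every $w_i$. Since $\varepsilon(b_1)\ge2$, equation (3) gives $2q\ge w_0+2w_1\ge3q$, a contradiction. ∎

Every $E$ occurs in $He$, which has dimension $2q$. By Lemmas 3.1(a), 6.3 and 6.4, the reduction of $He$ has exactly two distinct composition factors, $\bar\varepsilon$ and $\psi$. Both are one-dimensional and have multiplicity $q$. Moreover, **some Galois conjugate $E_2$ of $E_1$ contains $\psi$ in its reduction.**

Let $m_E$ be the multiplicity of $E$ in $He$. It is Galois invariant, because the character of $He$ is rational on $B$. Also $m_E=\dim Hf_E$, where $f_E\in B\otimes\overline{\mathbb Q}$ is a primitive idempotent belonging to $E$. By (2), $Hf_E$ cannot be one-dimensional. Counting the multiplicity of $\bar\varepsilon$ gives $m_\varepsilon+m_{E_1}\le q$. Therefore
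$$m_\varepsilon<q\qquad\text{and}\qquad1<m_{E_2}=m_{E_1}<q.\tag{11}$$

### 6.4. The contradiction

Since $g\in\Gamma$ has odd order, Proposition 5.1 applies. Elements of $\Gamma$ act trivially on $B$ by multiplication on either side, so $B\otimes\overline{\mathbb Q}\subset\mathcal C$. By part (a) of the proposition, $\eta(X)=\chi_{FX}\,e$ defines a ring homomorphism from $\mathrm{Gr}(\mathcal B)$ to the centre of $\mathfrak B$. Let $\varphi_E(X)$ be the scalar by which $\eta(X)$ acts on $E$.

Choose a simple subobject $Y_E$ of $Hf_E\in\mathcal B$. The element $(\eta(X)-\varphi_E(X))f_E$ is nilpotent, so part (b) gives
$$\varphi_{Y_E}=\varphi_E,\qquad\dim Y_E\le m_E.$$
In particular, $Y_0=Y_\varepsilon$ has character $\dim$, and $\dim Y_0<q$ by (11). So Theorem C applies.

The character $\varphi_{E_1}$ is principal, because the reduction of $E_1$ contains $\bar\varepsilon$. By Theorem C, its conjugate $\varphi_{E_2}$ is principal too. Hence $\psi(\eta(X))=\dim X$ in $\overline{\mathbb F}_q$ for all $X$. Consequently $\varphi_E$ is principal for every $E$ whose reduction contains $\psi$.

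Let $\mathcal I\subset\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ be the inertia group of $\mathfrak q$. Modules in one $\mathcal I$-orbit have the same reduction.

**Lemma 6.5.** *If the reduction of $E$ contains $\psi$, then $|\mathcal I\cdot E|\,m_E>q/2$.*

*Proof.* Put $Y=Y_E$. By Theorem C, $Y$ is projective, and the field $\mathbb L$ generated by the values of $\varphi_E$ is abelian over $\mathbb Q$. The same theorem shows that the algebraic integer
$$y=\dim Y-\varphi_E(Y)$$
lies in every prime of $\mathbb L$ above $q$.

The comodule $FY$ is projective, so by (9) it has a composition factor of dimension greater than one. Hence Lemma 6.2 applies to $x=\eta(Y)$ and to every conjugate of $E$. So every conjugate of $y$ has positive real part and absolute value at most $2\dim Y$.

Let $\mathbb L_0$ be the subfield of $\mathbb L$ fixed by $\mathcal I$, and put $t=[\mathbb L:\mathbb L_0]$. The stabilizer of $E$ fixes $\mathbb L$ pointwise, so $t\le|\mathcal I\cdot E|$.

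The trace $\operatorname{Tr}_{\mathbb L/\mathbb L_0}(y)$ is nonzero, because its real part is positive. It lies in every prime of $\mathbb L_0$ above $q$. Since $\mathbb L$ is abelian, $q$ is unramified in $\mathbb L_0$. The trace is therefore $q$ times a nonzero algebraic integer, and one of its conjugates has absolute value at least $q$. Thus
$$q\le2t\dim Y\le2\,|\mathcal I\cdot E|\,m_E .$$
The two ends cannot be equal, because $q$ is odd. ∎

The multiplicity of $\psi$ in the reduction of $He$ is $q$. By Lemma 6.5, each $\mathcal I$-orbit that contributes to this multiplicity contributes more than $q/2$. So only the orbit of $E_2$ contributes, and therefore $m_{E_2}$ divides $q$. This contradicts (11) and proves Theorem A. ∎

## References

[A] N. Andruskiewitsch, *About finite dimensional Hopf algebras*, Contemp. Math. 294 (2002), 1–57.

[BBG] A. Beliakova, C. Blanchet, A. Gainutdinov, *Modified trace is a symmetrised integral*, Selecta Math. 27 (2021).

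[BYZ] J. Bao, Z. Yu, Y. Zheng, *On quasi-triangular Hopf algebras of square-free dimensions*, arXiv:2611.25676.

[E] P. Etingof, *On Vafa's theorem for tensor categories*, Math. Res. Lett. 9 (2002); arXiv:math/0207007.

[EG1] P. Etingof, S. Gelaki, *Semisimple Hopf algebras of dimension pq are trivial*, J. Algebra 210 (1998), 664–669.

[EG2] P. Etingof, S. Gelaki, *On Hopf algebras of dimension pq*, J. Algebra 277 (2004), 668–674.

[ENO] P. Etingof, D. Nikshych, V. Ostrik, *Weakly group-theoretical and solvable fusion categories*, Adv. Math. 226 (2011), 176–205.

[F] D. Fukuda, *Hopf algebras of dimension 30*, J. Algebra Appl. 9 (2010), 11–15.

[KR] L. Kauffman, D. Radford, *A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra*, J. Algebra 159 (1993), 98–114.

[KSZ] Y. Kashina, Y. Sommerhäuser, Y. Zhu, *On higher Frobenius–Schur indicators*, Mem. Amer. Math. Soc. 181 (2006).

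[N1] S.-H. Ng, *Hopf algebras of dimension pq*, J. Algebra 276 (2004), 399–406.

[N2] S.-H. Ng, *Hopf algebras of dimension 2p*, Proc. Amer. Math. Soc. 133 (2005), 2237–2242.

[N3] S.-H. Ng, *Hopf algebras of dimension pq, II*, J. Algebra 319 (2008), 2772–2788.

[NS] S.-H. Ng, P. Schauenburg, *Congruence subgroups and generalized Frobenius–Schur indicators*, Comm. Math. Phys. 300 (2010), 1–46.

[R] D. Radford, *Hopf Algebras*, World Scientific, 2012.

[RT] N. Reshetikhin, V. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990), 1–26.

[W] H. Wielandt, *Primitive Permutationsgruppen vom Grad 2p*, Math. Z. 63 (1956), 478–485.

[Z] Y. Zhu, *Hopf algebras of prime dimension*, Int. Math. Res. Not. 1994, 53–59.

[ZLY] X. Zhen, G. Liu, J. Yu, *Hopf algebras of dimension pq are trivial*, arXiv:2611.39864.
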